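\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZBP}{Z_{\mathrm{BP}}}
\newcommand{\ZHC}{Z_{\mathrm{HC}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Branched Polymers and Dimensional Reduction\\ at the Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Brydges--Imbrie identity equates the generating function of branched polymers in $d=D+2$ dimensions with the pressure of the hard-core gas in $D$ dimensions, wherever the former converges absolutely. We prove that for $d\ge3$ the identity holds at the critical point and extends analytically across every other point of the circle of convergence. In high dimensions we determine the singularity of the two sides, and show that the counting exponent is $\theta=\frac52$. The same is proved for weakly repulsive polymers in every $d>8$. In the remaining dimensions we obtain two-sided bounds, which give $\frac32\le\theta\le2$ in $d=4$ if $\theta$ exists.
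\end{abstract}

\section{Introduction}\label{s:intro}

A branched polymer in $\RR^d$ is a collection of non-overlapping balls of unit diameter, held together by a tree of contacts. Let $c_N$ be the volume of the space of such polymers with $N$ balls, modulo translations and relabelings, and let $z_c$ be the radius of convergence of $\sum c_Nz^N$. The \emph{critical exponent} $\theta$ is
\[
\theta=\lim_{N\to\infty}-\frac{\log (c_Nz_c^N)}{\log N},
\]
when the limit exists. Parisi and Sourlas \cite{PS81} predicted its value by comparison with the Yang--Lee edge in two fewer dimensions. Brydges and Imbrie \cite{BI03a} found an exact reduction from branched polymers to the hard-core gas, and deduced that $\theta=1$ for $d=2$ and $\theta=\frac32$ for $d=3$. In these two cases the gas can be solved. For $d\ge4$ it cannot, and the reduction leaves the common singularity of the two models undetermined. That singularity is the subject of this paper.

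\bigskip
{\bf The Two Models.} Throughout, $d=D+2$. For a rectangle $\Lambda\subset\RR^D$, the partition function of the \emph{hard-core gas} is
\[
\ZHC(z)=\sum_{N\ge0}\frac{z^N}{N!}\int_{\Lambda^N}(d^Dx)^N\prod_{i<j}1_{\{|x_i-x_j|\ge1\}}.
\]
The generating function of \emph{branched polymers} is $\ZBP(z)=\sum_{N\ge1}c_Nz^N$, where
\begin{equation}\label{e:cN}
c_N=\frac1{N!}\sum_T\int\prod_{ij\in T}d\Omega(y_i-y_j)\prod_{ij\notin T}1_{\{|y_i-y_j|\ge1\}}.
\end{equation}
Here $T$ runs over trees on $\{1,\dots,N\}$, $y_i\in\RR^d$, $y_1=0$, and $d\Omega$ is surface measure on the unit sphere. The main theorem of \cite{BI03a} states that
\begin{equation}\label{e:BI}
\lim_{\Lambda\nearrow\RR^D}\frac1{|\Lambda|}\log\ZHC(z)=-2\pi\ZBP\Big(-\frac z{2\pi}\Big)
\end{equation}
provided the series on the right converges absolutely. The critical activity of the gas is therefore $\tilde z_c=-2\pi z_c$. For $a>0$ let
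\[
\cR_a=\{|z|<2\pi z_c\}\cup\Big\{\tilde z_c\,re^{it}:\ 0<|t|\le\pi,\ \ 0\le r<1+\frac{a\,t^2}{\log^2(2\pi/|t|)}\Big\}.
\]
This is an open set containing all of the closed disc $|z|\le2\pi z_c$ except $\tilde z_c$.

Our first theorem enlarges the range of \eqref{e:BI}.

\begin{theorem}\label{t:range}
Let $D\ge1$.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that $\sum_{N\ge n}c_Nz_c^N\le Cn^{-1+2/d}$ for all $n\geq 1$. The identity \eqref{e:BI} holds uniformly on the closed disc $|z|\le2\pi z_c$, including the critical point.
\item[(ii)] There is $a>0$ such that $\ZHC$ has no zeros in $\cR_a$, for any $\Lambda$. The right-hand side of \eqref{e:BI} continues analytically to $\cR_a$, and \eqref{e:BI} holds uniformly on compact subsets of $\cR_a$.
\end{enumerate}
\end{theorem}

By Pringsheim's theorem $\tilde z_c$ is a singular point, so no neighborhood of it can be added to $\cR_a$. Part (i) fails for $D=0$, where the left-hand side of \eqref{e:BI} is $\log(1+z)$.

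\bigskip
{\bf The Singularity.} Put $\eps=\log(z_c/z)$ for $0<z<z_c$, and write $A\asymp B$ if $A/B$ lies between two positive constants.

\begin{theorem}\label{t:high}
There is $d_0$ such that for every $d\ge d_0$,
\begin{equation}\label{e:MF}
c_N\asymp N^{-5/2}z_c^{-N}\quad(N\to\infty),\qquad
\Big(z\frac d{dz}\Big)^2\ZBP(z)\asymp\eps^{-1/2}\quad(z\nearrow z_c).
\end{equation}
\end{theorem}

\begin{theorem}\label{t:bounds}
For every $d\ge3$ there are $c,C>0$ such that, for small $\eps$,
\[
c\,\eps^{-1/2}\le\Big(z\frac d{dz}\Big)^2\ZBP(z)\le C\eps^{-1-2/d}.
\]
For $d=4$ we also have $z\ZBP'(z)\ge c\log\log(1/\eps)$. In particular, the density of the hard-disc gas diverges at $\tilde z_c$.
\end{theorem}

{\bf Consequences for Critical Exponents.} The exponent $\gamma_{\rm BP}$ is defined by $(z\,d/dz)^2\ZBP\approx\eps^{-\gamma_{\rm BP}}$. By \eqref{e:BI} it equals the exponent $\alpha_{\rm HC}$ of the pressure at $\tilde z_c$. The following is immediate from the three theorems.

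\begin{corollary}
For $d\ge d_0$ the exponents exist, and $\theta=\frac52$, $\gamma_{\rm BP}=\alpha_{\rm HC}=\frac12$. For any $d\ge3$ in which $\theta$ exists,
\[
2-\frac2d\le\theta\le\frac52,\qquad\text{and}\qquad \frac32\le\theta\le2\ \text{ if }d=4.
\]
\end{corollary}

The value $\alpha_{\rm HC}=\frac12$ was predicted in \cite{BI03a} for all $D>6$. The predicted value of $\theta$ in $d=4$ is $\frac{11}6$.

\bigskip
{\bf A Generalization: Soft Polymers.} Let $v\not\equiv0$ be a smooth nonincreasing function on $[0,\infty)$ such that $v$ and $v'$ decay rapidly. In $\ZHC$, replace the hard-core factor by $e^{-v(|x_i-x_j|^2)}$. In \eqref{e:cN}, replace the integrand by
\[
\prod_{ij\in T}\big[-2v'(|y_i-y_j|^2)\,d^d(y_i-y_j)\big]\prod_{i<j}e^{-v(|y_i-y_j|^2)}.
\]
Then \eqref{e:BI} remains true, with the same proviso \cite{BI03a,BI03b}. Put $f(x)=1-e^{-v(|x|^2)}$ for this model, and $f(x)=1_{\{|x|<1\}}$ for hard spheres. Let $b=\int f\,d^Dx$, and let $\kappa$ be the least number such that $\int f(x)\cos(k\cdot x)\,d^Dx\le b/2$ whenever $|k|\ge\kappa$. Define
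\begin{equation}\label{e:beta}
\beta(f)=\frac1{b^2}\sup_x\iint f(y)f(y')f(x-y-y')\,d^Dy\,d^Dy'+b\int_{|k|<\kappa}\frac{d^Dk}{(2\pi)^D}.
\end{equation}

\begin{theorem}\label{t:soft}
There is an absolute constant $\beta_0>0$ such that \eqref{e:MF} holds whenever $d>8$ and $\beta(f)\le\beta_0$. In particular, for every $d>8$ and every $v$ as above, \eqref{e:MF} holds for the potential $sv$ if $s>0$ is small enough.
\end{theorem}

The range $d>8$ is the whole range in which \eqref{e:MF} is expected. Theorem~\ref{t:high} will be obtained by showing that $\beta(f)\to0$ for hard spheres as $D\to\infty$.

\section{Background and Relation to Earlier Work}

{\bf Dimensional reduction.} The identity \eqref{e:BI} was extended to correlation functions and to several species in \cite{BI03b}. Kenyon and Winkler \cite{KW09} gave an elementary proof for $d=2,3$, and found the diameter of a polymer in $d=3$. Helmuth \cite{H16} gave a constructive proof in all dimensions, and extended the formula to hyperplane arrangements and to certain non-spherical bodies. These are identities between power series. As far as we know, the exponents of \eqref{e:cN} had been determined only for $d=2,3$; see the tables in \cite{I03}.

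\bigskip
{\bf Lattice trees.} For lattice trees, Hara and Slade \cite{HS90,HS92} used the lace expansion to prove $\theta=\frac52$ in high dimensions, and in $d>8$ for spread-out models. In general dimension Madras \cite{M95} proved $\theta\ge1-\frac1d$. Theorem~\ref{t:range}(i) gives twice this value, for the continuum model and in an averaged form. The gain comes from an exact formula, \eqref{e:shadow} below, which \eqref{e:BI} makes available. Identities of a similar kind for directed animals appear in \cite{B09}.

The use of tree-graph inequalities and of a triangle condition goes back to Aizenman and Newman \cite{AN84}. For lattice trees it gives $\gamma\ge\frac12$, with equality under a condition on the square diagram \cite{F86,TH87}. Here the reduction to $D$ dimensions leaves us with a triangle diagram, which should be finite for $D>6$. We bound it without a lace expansion, by following a differential inequality from one scale to the next. This strategy is in the spirit of the work of Duminil-Copin, Markar, Panis and Slade \cite{DMPS26} on lattice models. Our argument takes place in Fourier space, and is self-contained.

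\bigskip
{\bf Repulsive gases.} The recursion of Section~\ref{s:rec} is a variant of the identity of Michelen and Perkins \cite{MP20}, which has antecedents in \cite{Me70,SS05,W06}. The method of proving absence of zeros by finding a region preserved by such a recursion is taken from \cite{PR19,MP20}. Those papers concern neighborhoods of the positive axis. We apply the method along the unknown circle of convergence.

\bigskip
{\bf What is not proved.} We do not reach $d_0=9$ for hard spheres. For $4\le d<d_0$ we do not show that $\theta$ exists, and the value $\frac{11}6$ in $d=4$ remains a conjecture. We also do not show that $c_NN^{5/2}z_c^N$ converges in \eqref{e:MF}, and we do not treat the exponents $\nu_{\rm BP}$ and $\eta_{\rm BP}$.

\section{A Recursion for the Density}\label{s:rec}

From now on $dx=d^Dx/b$ and $dk=b\,d^Dk/(2\pi)^D$. Convolutions and Fourier transforms refer to these measures, so that $\hat f(0)=1$. We write $f_x=f(\cdot-x)$. For a bounded function $\lambda$ of bounded support, let
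\[
Z(\lambda)=\sum_{N\ge0}\frac{(-1)^N}{N!}\int\prod_i\lambda(x_i)\,dx_i\prod_{i<j}\big(1-f(x_i-x_j)\big),\qquad
u(x,\lambda)=\frac{Z(\lambda(1-f_x))}{Z(\lambda)}.
\]
Then $u(x,\lambda)=-\delta\log Z/\delta\lambda(x)$, and $\ZHC(z)=Z(p1_\Lambda)$ with $p=-bz$. The critical value of $p$ is $p_c=2\pi bz_c$. It is classical that $e^{-1}\le p_c\le1$ \cite[\S4.5]{R69}. For $0<p<p_c$ we put $\eps=\log(p_c/p)$. A dot denotes $p\,d/dp$. For power series in $p$, with numbers or measures as coefficients, $F\preceq G$ means that the inequality holds coefficient by coefficient.

A \emph{state} is a pair $\omega=(x,m)$, where $x\in\RR^D$ and $m:\RR^D\to[0,1]$ is measurable. Put $u(\omega)=u(x,pm)$. On functions of states define
\[
(\cK\phi)(x,m)=\int_0^1dt\int dw\,f(w-x)\,m(w)\,\phi\big(w,\,m(1-tf_x)\big).
\]

\begin{lemma}\label{l:rec}
As power series in $p$,
\begin{equation}\label{e:rec}
\log u(\omega)=\cK(pu)(\omega).
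\end{equation}
This equation determines $u(\omega)$, and serves as its definition when $m$ has unbounded support. There are finite positive measures $\nu_n$ such that
\begin{equation}\label{e:pos}
\log u(x,pm)=\sum_{n\ge1}p^n\int\nu_n(dy_1,\dots,dy_n)\prod_{i=1}^nm(x+y_i).
\end{equation}
\end{lemma}

\noindent\emph{Proof:} For small $p$, differentiate $\log Z(pm(1-tf_x))$ with respect to $t$ and integrate from $0$ to $1$. This gives \eqref{e:rec}. The coefficient of $p^n$ on its right-hand side involves $u$ only up to order $n-1$, so the solution is unique. Series of the form \eqref{e:pos}, with a nonnegative constant term allowed, are closed under sums, products and $\phi\mapsto p\cK\phi$, because $f\geq0$ and $1-tf_x\ge0$. Induction on $n$ gives \eqref{e:pos}. \qed

\medskip
The same induction shows that the iterates
\begin{equation}\label{e:iter}
\psi_0=0,\qquad\psi_{j+1}=\cK(pe^{\psi_j})
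\end{equation}
increase coefficientwise to $\log u$. For any bounded $\lambda\ge0$ we understand $u(x,\lambda)\in[1,\infty]$ as the sum of its series. It is increasing in $\lambda$, and continuous under increasing limits.

Define
\[
\rho(\omega)=pu(\omega),\qquad\chi(\omega)=\dot\rho(\omega)/\rho(\omega)=1+p\frac d{dp}\log u(\omega).
\]
\emph{When the state is omitted, it is $(0,1)$.} Since $-p\frac d{dp}\log Z(p1_\Lambda)=\int_\Lambda\rho(x,1_\Lambda)\,dx$, the identity \eqref{e:BI} gives
\begin{equation}\label{e:rho}
\rho=\sum_{N\ge1}a_Np^N,\qquad a_N=Nc_N(2\pi b)^{1-N}.
\end{equation}
Thus, up to the factor $2\pi b$, the functions $\rho$ and $\dot\rho=\rho\chi$ are $z\frac d{dz}\ZBP$ and $(z\frac d{dz})^2\ZBP$ at $z=p/2\pi b$. All our series converge for $p<p_c$, and there $Z(pm)>0$ if $m$ has bounded support.

Let $A\phi=\cK(\rho(\cdot)\phi)$, and write $A^n(\omega,d\omega')$ for the kernel of $A^n$. It is an integral over paths $(x_i,m_i)_{0\le i\le n}$ starting at $\omega$, where $m_{i+1}=m_i(1-t_if_{x_i})$, with weight
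\begin{equation}\label{e:path}
\prod_{i=0}^{n-1}f(x_{i+1}-x_i)\,m_i(x_{i+1})\,\rho(x_{i+1},m_{i+1})\,dt_i\,dx_{i+1}.
\end{equation}
The \emph{two-point function} $g_\omega$ is the image of $\sum_{n\ge0}A^n(\omega,d\omega')$ under the map from a state to its position. Differentiating \eqref{e:rec} in $p$ gives $\chi(\cdot)=1+A\chi(\cdot)$, so $\chi(\omega)$ is the total mass of $g_\omega$. Replacing $m$ by $me^{sh}$ and differentiating at $s=0$ gives, in the same way,
\begin{equation}\label{e:mark}
\int h\,d(g-\delta_0)=\sum_{n\ge1}p^n\int\nu_n(dy)\sum_{i=1}^nh(y_i).
\end{equation}
The measure $g$ is even. By \eqref{e:pos} the weight \eqref{e:path} is increasing in $m$, so
\begin{equation}\label{e:mono}
\chi(\omega)\preceq\chi,\qquad g_\omega\preceq g(\cdot-x),\qquad \delta_0+pf\preceq g\preceq\delta_0+\rho\,f*g .
\end{equation}
Also $\log u\preceq\chi-1$.

\section{Differential Inequalities}

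Define the \emph{triangle diagram}
\[
\Delta=\big(f*g*(g-\delta_0)*(g-\delta_0)\big)(0).
\]

\begin{lemma}\label{l:diff}
There is a measure $E\succeq0$, of total mass $|E|\preceq2\Delta\chi^3$, such that
\begin{equation}\label{e:diff}
\dot g=\chi\,(g-\delta_0)*g-E,\qquad\dot\chi=\chi^3-\chi^2-|E|.
\end{equation}
Moreover $\chi\ge(2\eps)^{-1/2}$ for $0<p<p_c$.
\end{lemma}

\noindent\emph{Proof:} Let $P(d\omega)=\sum_{n\ge1}A^n((0,1),d\omega)$. The derivative of \eqref{e:path} inserts a factor $\chi(x_i,m_i)$ at one of the vertices $i\ge1$. Cutting the path there, we get $\dot g=\int P(d\omega)\chi(\omega)g_\omega$. Hence \eqref{e:diff} holds with
\[
E=\int P(d\omega)\big[\chi\,g(\cdot-x)-\chi(\omega)g_\omega\big].
\]
By \eqref{e:mono}, $E\succeq0$ and $|E|\preceq2\chi\int P(d\omega)(\chi-\chi(\omega))$.

Use $1-\prod m(x+y_i)\le\sum(1-m(x+y_i))$ in \eqref{e:pos}. With \eqref{e:mark} this gives
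\[
\chi-\chi(x,m)\preceq\int\dot g(dy)\,\big(1-m(x+y)\big).
\]
At the end of a path we have $1-m_n\le\sum_{i<n}f_{x_i}$. Therefore
\[
\chi-\chi(x_n,m_n)\preceq\sum_{i<n}(\dot g*f)(x_n-x_i).
\]
Now integrate over paths, cutting at $i$. The first part has total weight $\chi$. The displacement of the second part has a distribution dominated by $g-\delta_0$. So
\[
\int P(d\omega)(\chi-\chi(\omega))\preceq\chi\,\big((g-\delta_0)*\dot g*f\big)(0)\preceq\chi^2\Delta .
\]

For the last claim, let $\chi^{[n]}$ be a partial sum of the series $\chi$. Since $\dot\chi\preceq\chi^3$, we have $\dot\chi^{[n]}\le(\chi^{[n]})^3$ for all $p>0$. Integrating, $\chi^{[n]}(p')^{-2}\ge\chi(p)^{-2}-2\log(p'/p)$ for $p'>p$. If $\chi(p)^{-2}>2\eps$, then $\chi$, and with it $\rho$, is finite at some $p'>p_c$. This is impossible. \qed

\medskip
Theorem~\ref{t:soft} rests on the next two lemmas, which are proved in Sections~\ref{s:tri} and~\ref{s:coef}. We write $[F]_n$ for the $n$th coefficient of a series $F$.

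\begin{lemma}[Triangle bound]\label{l:tri}
There are absolute constants $\beta_1,C_1>0$ such that, if $D\ge7$ and $\beta(f)\le\beta_1$, then $\Delta(p_c)\le C_1\beta(f)$ and $\rho(p_c)\le C_1$.
\end{lemma}

\begin{lemma}[Coefficient bound]\label{l:coef}
There is an absolute constant $\delta>0$ with the following property. Let $\chi(\zeta)\succeq0$ be a power series, convergent for $|\zeta|<1$, with $\chi(0)=1$ and $\chi(1)=\infty$. Suppose that
\[
\zeta\chi'=\chi^3-\chi^2-F,\qquad0\preceq F\preceq R\chi^3,
\]
where $R\succeq0$ and $R(1)\le\delta$. Then $[\chi]_n\asymp n^{-1/2}$ as $n\to\infty$.
\end{lemma}

\section{Proof of the Main Results}\label{s:main}

For hard spheres we need the form of \eqref{e:BI} with sources, proved in \cite[Section~5]{BI03a}. Give a polymer with $N$ balls the weight
\[
\frac{p^N(2\pi b)^{1-N}}{N!}\,dx_1\prod_{ij\in T}d\Omega(y_i-y_j)\prod_{ij\notin T}1_{\{|y_i-y_j|\ge1\}},
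\]
where $x_i$ is the projection of $y_i$ to $\RR^D$ and $y_1=(x_1,0)$. Sum over $N$ and $T$, and let $\mu$ be the resulting positive measure on the projections $X=(x_1,\dots,x_N)$. Then, as power series in $p$,
\begin{equation}\label{e:cluster}
-\log Z(pm)=\int\mu(dX)\prod_{x\in X}m(x).
\end{equation}
The formula is given there for $m=e^h1_\Lambda$ with $h$ continuous. Each coefficient is an integral against a finite measure, so it extends to bounded measurable $m$ of bounded support.

\bigskip
\noindent\emph{Proof of Theorem~\ref{t:range}(i):} Let $B$ be the open unit ball in $\RR^D$. By \eqref{e:cluster}, $\log u$ is the $\mu$-measure of the set of $X$ which meet $B$. Integrating over translations,
\begin{equation}\label{e:shadow}
\chi-1=\sum_{N\ge1}a_Ns_Np^N,
\end{equation}
where $s_N$ is the mean $dx$-measure of $\bigcup_i(x_i+B)$ for a random polymer with $N$ balls.

The union $Y$ of the balls of a polymer has volume proportional to $N$. By the Loomis--Whitney inequality \cite{LW49}, the volumes of the projections of $Y$ on the $D$-dimensional coordinate planes have geometric mean at least $|Y|^{D/d}$. The same is then true of their arithmetic mean. The polymer measure is invariant under permutations of the coordinates, so
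\begin{equation}\label{e:LW}
s_N\ge cN^{D/d}.
\end{equation}

Next we show that
\begin{equation}\label{e:chiup}
\chi-1\le C/\eps.
\end{equation}
Partition $B$ into sets $Q_1,\dots,Q_l$ of diameter less than $1$. Take $\Lambda\supset B$, and let $m_j$ be the indicator function of $\Lambda\setminus(Q_1\cup\dots\cup Q_j)$. At most one particle lies in $Q_j$, so
\[
\frac{Z(pm_{j-1})}{Z(pm_j)}=1-F_j,\qquad F_j=\int_{Q_j}\rho(x,m_j)\,dx .
\]
We have $F_j\succeq0$, and $F_j<1$ for all $p<p_c$. Convexity in $\log p$ then gives $F_j+\eps\dot F_j\le1$. Since $u(0,p1_\Lambda)=\prod_j(1-F_j)^{-1}$, it follows that $\chi(0,1_\Lambda)-1=\sum_j\dot F_j/(1-F_j)\le l/\eps$. Let $\Lambda\nearrow\RR^D$ to obtain \eqref{e:chiup}.

Taking $\eps=1/n$ in \eqref{e:shadow}--\eqref{e:chiup}, we find
\begin{equation}\label{e:block}
\sum_{n\le N<2n}a_Np_c^N\le Cn^{2/d}.
\end{equation}
Since $a_Np_c^N=2\pi bNc_Nz_c^N$ and $d>2$, a sum over dyadic blocks gives the tail estimate. By \eqref{e:cluster}, the coefficients of $|\Lambda|^{-1}\log\ZHC$ are dominated in absolute value by their limits. Hence the convergence in \eqref{e:BI} is uniform on the closed disc. \qed

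\medskip
Summing \eqref{e:block} with the weights $e^{-\eps n}$ also gives, for $\eps\le1$,
\begin{equation}\label{e:rhoup}
\rho\le C\eps^{-2/d}.
\end{equation}

\noindent\emph{Proof of Theorem~\ref{t:range}(ii):} Fix $0<\eta\le\frac12$. Put $p_1=p_ce^{-\eta}$, and let $\Psi(\omega)$ be the value of $\log u(\omega)$ at $p_1$. By \eqref{e:rhoup}, $0\le\Psi(\omega)\le C\log(1/\eta)$ for all states. Consider the closed convex set
\[
\Gamma=\{\zeta:\ \Re\zeta\le1,\ |\zeta|\le e^{2\eta}\}.
\]
Let $p=|p|e^{it}$ satisfy
\begin{equation}\label{e:sector}
|p|<p_ce^\eta,\qquad C_2\sqrt\eta\,\log(1/\eta)<|t|\le\pi .
\end{equation}
We claim that if $C_2$ is large enough, then for $\Psi=\Psi(\omega)$,
\begin{equation}\label{e:claim}
\psi\in\Psi\Gamma\quad\Longrightarrow\quad(p/p_1)\,e^{\psi-\Psi}\in\Gamma .
\end{equation}
The modulus of this number is at most $e^{2\eta+\Re\psi-\Psi}\le e^{2\eta}$. If $\Re\psi\le\Psi-2\eta$ it is at most $1$, and we are done. Otherwise $(\Re\psi)^2\ge\Psi^2-4\eta\Psi$, and so
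\[
(\Im\psi)^2\le(e^{4\eta}-1)\Psi^2+4\eta\Psi\le t^2/4 .
\]
The argument $t+\Im\psi$ is then at distance at least $|t|/2$ from $2\pi\mathbb Z$. The real part is therefore at most $e^{2\eta}\cos(t/2)\le e^{2\eta-t^2/8}\le1$. This proves \eqref{e:claim}.

Since $\cK$ is positive and $\cK(p_1e^\Psi)=\Psi$, convexity and \eqref{e:claim} show that the iterates \eqref{e:iter} satisfy $\psi_j(\omega)\in\Psi(\omega)\Gamma$ for all $j$ and $\omega$. For $|p|<p_1$ we have $|\psi_j|\le\Psi$. Thus the entire functions $p\mapsto\psi_j(\omega)$ are uniformly bounded on the star-shaped domain $U_\eta$ formed by \eqref{e:sector} and the disc $|p|<p_1$. They converge near $0$. By Vitali's theorem $u(\omega)$ continues analytically to $U_\eta$, with a bound independent of $\omega$.

The equation $\frac d{dp}Z(p1_\Lambda)=-Z(p1_\Lambda)\int_\Lambda u(x,p1_\Lambda)\,dx$ persists throughout $U_\eta$. Hence $Z(p1_\Lambda)\ne0$ there, and $|\log Z(p1_\Lambda)|\le C_\eta|\Lambda|$. A second use of Vitali's theorem gives the locally uniform convergence of $|\Lambda|^{-1}\log Z$ in $U_\eta$. Finally, for given $t\neq0$, the choice $\eta=at^2/\log^2(2\pi/|t|)$ satisfies the second condition in \eqref{e:sector} if $a$ is a small constant. So the domains $U_\eta$ cover $-b\cR_a$. \qed

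\bigskip
\noindent\emph{Proof of Theorem~\ref{t:bounds}:} We have $\dot\rho=\rho\chi$ and $\rho\ge p$. The lower bound follows from Lemma~\ref{l:diff}, and the upper bound from \eqref{e:chiup} and \eqref{e:rhoup}. For $d=4$, Lemma~\ref{l:discs} below gives
\[
\frac{d\,e^{10\rho}}{d\log(1/\eps)}=10\,\eps\dot\rho\,e^{10\rho}\ge\frac25
\]
for small $\eps$. Integration gives $\rho\ge c\log\log(1/\eps)$. \qed

\bigskip
\noindent\emph{Proof of Theorem~\ref{t:soft}:} Take $\beta_0\le\beta_1$ so small that $2C_1\beta_0\le\min(\delta,\frac14)$. By Lemmas~\ref{l:diff} and~\ref{l:tri}, $\chi^3/2\le\dot\chi\le\chi^3$ once $\chi\ge4$. Hence $\chi\asymp\eps^{-1/2}$. Since $\rho(p_c)<\infty$, the second estimate in \eqref{e:MF} follows.

Lemma~\ref{l:coef} applies in the variable $\zeta=p/p_c$, with $R=2\Delta$. Put $\bar a_N=a_Np_c^N$. The equation $\dot\rho=\rho\chi$ reads
\[
(N-1)\bar a_N=\sum_{j<N}\bar a_j[\chi]_{N-j},
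\]
with coefficients taken in $\zeta$. The term $j=1$ gives $\bar a_N\ge cN^{-3/2}$ for large $N$. Let $M_N=\max_{j\le N}j^{3/2}\bar a_j$. The terms $j\le N/2$ contribute at most $C\rho(p_c)N^{-1/2}$, and the others at most $CM_N/N$. So $N^{3/2}\bar a_N\le C+CM_NN^{-1/2}$, and $M_N$ is bounded. By \eqref{e:rho} this is the first estimate in \eqref{e:MF}.

For the potential $sv$, the first term of \eqref{e:beta} is at most $\sup f\le sv(0)$. Also $f/s\to v(|x|^2)$ in $L^1$ as $s\to0$. Hence $b=O(s)$, and $\kappa$ stays bounded by the Riemann--Lebesgue lemma. So $\beta(f)=O(s)$. \qed

\bigskip
\noindent\emph{Proof of Theorem~\ref{t:high}:} Convolutions of radially nonincreasing functions are radially nonincreasing. So for hard spheres the first term of \eqref{e:beta} is the probability that $|Y+Y'|<1$, where $Y,Y'$ are independent and uniform in $B$. This tends to $0$ as $D\to\infty$, because $|Y+Y'|^2\to2$ in probability.

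One coordinate of $Y$ has a unimodal density bounded by $\sqrt D$. Integration by parts gives $|\hat f(k)|\le2\sqrt D/|k|$, so $\kappa\le4\sqrt D$. Since $b\le(2\pi e/D)^{D/2}$, the second term of \eqref{e:beta} is $b^2(\kappa/2\pi)^D\le(4e/\sqrt D)^D$. Thus $\beta(f)\to0$, and Theorem~\ref{t:soft} applies. \qed

\section{The Density of Hard Discs}

\begin{lemma}\label{l:discs}
For hard discs $(D=2)$ and small $\eps$, we have $25\,\eps\dot\rho>e^{-10\rho}$.
\end{lemma}

\noindent\emph{Proof:} Suppose that the inequality fails. Let $B'$ be the disc of radius $\eps^{-1/2}$ about the origin, whose $dx$-measure is $1/\eps$, and put
\[
\lambda=p\,(1+5\eps1_{B'}).
\]
We first show that $u(x,\lambda)$ is bounded. We then average over translates of $\lambda$ to show that $\rho$ is finite beyond $p_c$.

\medskip
\emph{Step 1.} Take $\Lambda\supset B'$, and put $\lambda_s=p1_\Lambda(1+5s\eps1_{B'})$ for $0\le s\le1$. Then
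\[
\frac{Z(\lambda_s)}{Z(\lambda_0)}=\sum_{j\ge0}\frac{(-5s\eps)^j}{j!}\int_{(B')^j}\rho_j\,dx_1\cdots dx_j,
\]
where
\[
\rho_j(x_1,\dots,x_j)=p^j\prod_{i<l}\big(1-f(x_i-x_l)\big)\,\frac{Z(\lambda_0\prod_i(1-f_{x_i}))}{Z(\lambda_0)} .
\]
By \eqref{e:cluster}, the logarithm of the last ratio is the $\mu$-measure of the set of $X\subset\Lambda$ which meet $\bigcup_i(x_i+B)$. Put $H(x,y)=1-\rho_2(x,y)/(\rho_1(x)\rho_1(y))$. The first two Bonferroni inequalities show that $0\le H\le1$ and that
\[
1\ge\frac{\rho_j(x_1,\dots,x_j)}{\prod_i\rho_1(x_i)}\ge\prod_{i<l}\big(1-H(x_i,x_l)\big)\ge1-\sum_{i<l}H(x_i,x_l).
\]
Differentiation of $\log u(x,p1_\Lambda)$ in $p$ gives $\int_\Lambda\rho_1(y)H(x,y)\,dy=\chi(x,1_\Lambda)-1\le\chi$. Hence
\[
n:=5\eps\int_{B'}\rho_1\le5\rho,\qquad
q:=25\eps^2\iint_{(B')^2}\rho_1\rho_1H\le25\,\eps\rho\chi\le e^{-2n}.
\]
It follows that
\[
\Big|\frac{Z(\lambda_s)}{Z(\lambda_0)}-e^{-sn}\Big|\le\sum_{j\ge2}\frac1{j!}\binom j2qn^{j-2}=\frac q2e^n\le\frac12e^{-n}.
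\]
So $Z(\lambda_s)/Z(\lambda_0)\ge\frac12e^{-n}$ on $[0,1]$.

By \eqref{e:cluster}, $-\log Z(\lambda_s)$ is a series in $s$ with nonnegative coefficients. By Pringsheim's theorem it converges at $s=1$. Thus passing from $\lambda_0$ to $\lambda_1$ increases the weight of every $X$, and increases the total weight by at most $n+\log2$. In particular this bounds the increase in the weight of those $X$ which meet $x+B$. Therefore $u(x,\lambda_1)\le2e^{5\rho}u(0,p)$. Letting $\Lambda\nearrow\RR^2$, we see that $u(x,\lambda)$ is bounded.

\medskip
\emph{Step 2.} Let $\varphi$ be the centered Gaussian probability density on $\RR^2$ with covariance $\eps^{-1}I$. Write $\lambda^y=\lambda(\cdot-y)$, and define
\[
\bar\psi(x,m)=\int\varphi(x-y)\log u(x,\lambda^ym)\,d^2y,\qquad
\log p'=\int\varphi\log\lambda\,d^2y-\frac\eps2 .
\]
By Step 1, $\bar\psi$ is bounded, and it is nonnegative. If $|w-x|<1$, the relative entropy of $\varphi(w-\cdot)$ with respect to $\varphi(x-\cdot)$ is $\eps|w-x|^2/2\le\eps/2$. So Jensen's inequality gives, for any $m'$,
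\[
p'e^{\bar\psi(w,m')}\le\int\varphi(x-y)\,\lambda^y(w)\,u(w,\lambda^ym')\,d^2y .
\]
Put $m'=m(1-tf_x)$, and integrate against $f(w-x)m(w)\,dw\,dt$. By \eqref{e:rec} for the activity $\lambda^ym$, the result is $\cK(p'e^{\bar\psi})\le\bar\psi$. Hence the iterates \eqref{e:iter} at $p'$ stay below $\bar\psi$. Thus $\rho(p')<\infty$, and $p'\le p_c$. However,
\[
\log\frac{p'}{p_c}=-\frac{3\eps}2+(1-e^{-1/2})\log(1+5\eps),
\]
which is positive for small $\eps$. This is a contradiction. \qed

\section{Proof of the Triangle Bound}\label{s:tri}

In this section $C$ denotes absolute constants, and $\beta=\beta(f)$. Let $\delta_*\le\frac1{64}$ be an absolute constant, to be fixed below. It suffices to prove that for $p_*<p_c$,
\begin{equation}\label{e:boot}
2\Delta(p_*)\le\delta_*\quad\Longrightarrow\quad\Delta(p_*)\le C\beta\ \text{ and }\ \rho(p_*)\le C.
\end{equation}
Indeed, $\Delta$ is continuous and vanishes at $0$. If $2C\beta<\delta_*$, then $2\Delta$ cannot reach $\delta_*$ before $p_c$, and Lemma~\ref{l:tri} follows by monotone convergence. We assume the hypothesis of \eqref{e:boot} and consider $p\le p_*$.

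\bigskip
{\bf Reduction to a Fourier integral.} Define $p_0$ by $\chi(p_0)=4$. At $p_0$, the inequalities $\log u\le\chi-1$ and $1+p\le\chi\le1+\rho\chi$ give $\frac34\le\rho\le3e^3$ and $p_0\ge\frac34e^{-3}$. For $p\ge p_0$, Lemma~\ref{l:diff} gives
\begin{equation}\label{e:chidot}
\chi^3/2\le\dot\chi\le\chi^3 .
\end{equation}
There $d\log\rho=\chi\,dp/p\le2\,d\chi/\chi^2$. Hence $\rho\le C$ for all $p\le p_*$.

Let
\[
S_j=(f^{*4}*g^{*j})(0)=\int\hat f^4\hat g^j\,dk .
\]
By \eqref{e:mono}, $g-\delta_0\le\rho f*g$ and $g^{*3}\le\delta_0+3\rho f*g^{*3}$. Since $\sup f^{*4}\le\sup f^{*3}\le\beta$,
\[
\Delta\le\rho^2(\beta+3\rho S_3),\qquad S_j\le\beta\chi^j .
\]
So we must show that $S_3\le C\beta$. This is clear as long as $\chi\le C$.

\bigskip
{\bf Spreading of the two-point function.} Put $y(k)=\hat g(k)/\chi\in[-1,1]$, and define a time $\sigma$ by $d\sigma=\chi^2dp/p$, $\sigma(p_0)=0$. By \eqref{e:chidot}, $\chi\le4e^\sigma$ for $\sigma\ge0$. From \eqref{e:diff},
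\begin{equation}\label{e:logistic}
\frac{dy}{d\sigma}=-y(1-y)+\frac{y|E|-\hat E(k)}{\chi^3},
\end{equation}
and the last term is at most $2\delta_*$ in absolute value. Since $y\to1$ as $p\to0$, this equation shows that $y\ge-2\delta_*\geq-\frac1{16}$ at all times. It also shows that once $y\le\frac1{16}$, it remains so.

Fix an integer $L$ so large that, with $\sigma_0=\log(64L^2)$,
\[
\frac1{2L^2}\le\frac3{32}e^{-3},\qquad\frac{7\log L}{\sigma_0}\ge\frac{13}4 .
\]
Now fix $\delta_*=\frac1{32}e^{-3\sigma_0}$. Without its last term, \eqref{e:logistic} multiplies $(1-y)/y$ by $e^{\sigma_0}$ in time $\sigma_0$. It therefore takes any $y\in(0,1-1/(2L^2)]$ to a value at most $\frac1{32}$. By Gronwall's inequality, the last term changes the outcome by at most $\delta_*e^{3\sigma_0}=\frac1{32}$. Thus
\begin{equation}\label{e:step}
1-y\ge\frac1{2L^2}\ \text{ at time }\sigma\quad\Longrightarrow\quad|y|\le\frac1{16}\ \text{ from time }\sigma+\sigma_0\text{ on}.
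\end{equation}

We claim that for every integer $j\ge1$,
\begin{equation}\label{e:spread}
|y(k)|\le\tfrac1{16}\qquad\text{if }\sigma\ge j\sigma_0\text{ and }|k|\ge\kappa L^{1-j}.
\end{equation}
At time $0$, the inequality $g\ge\delta_0+pf$ gives $1-y(k)\ge p_0(1-\hat f(k))/4\ge p_0/8$ for $|k|\ge\kappa$. So the case $j=1$ follows from \eqref{e:step}. Assume \eqref{e:spread} for $j$, and let $|k|\ge\kappa L^{-j}$. Since $1-\cos Lt\le L^2(1-\cos t)$, at time $j\sigma_0$ we have
\[
1-y(k)\ge\frac{1-y(Lk)}{L^2}\ge\frac1{2L^2}.
\]
Then \eqref{e:step} gives the case $j+1$.

For $\sigma\ge\sigma_0$, take $j=\lfloor\sigma/\sigma_0\rfloor$ in \eqref{e:spread}. By \eqref{e:beta} and $D\ge7$, the set where $|y|>\frac1{16}$ has $dk$-measure at most
\begin{equation}\label{e:bad}
\beta L^{-7(j-1)}\le C\beta e^{-13\sigma/4}\le C\beta\chi^{-13/4}.
\end{equation}

{\bf Closing the estimate.} At time $\sigma_0$ we have $\chi\le C$, so $S_3,S_4\le C\beta$. At later times, \eqref{e:bad} and the positivity of $\hat f^4\hat g^4$ give
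\[
S_5\le\tfrac1{16}\chi S_4+C\beta\chi^{7/4}.
\]
By \eqref{e:diff}, $\dot S_j\le j\chi S_{j+1}$. With \eqref{e:chidot} this becomes $dS_j/d\chi\le2jS_{j+1}/\chi^2$. Hence
\[
\frac{dS_4}{d\chi}\le\frac{S_4}{2\chi}+C\beta\chi^{-1/4},
\]
which integrates to $S_4\le C\beta\chi^{3/4}$. Then $dS_3/d\chi\le C\beta\chi^{-5/4}$, and so $S_3\le C\beta$. This proves \eqref{e:boot}. \qed

\section{Proof of the Coefficient Bound}\label{s:coef}

Constants $c,C$ are absolute, and we take $\delta\le\frac14$. Write $\zeta=re^{it}$ with $|t|\le\pi$, and $X=\chi(r)$. We consider only radii with $X\ge4$. For these $X^3/2\le r\,dX/dr\le X^3$, and therefore
\begin{equation}\label{e:X}
\log(1/r)\le X^{-2}\le2\log(1/r).
\end{equation}

{\bf Comparison with the tree function.} Let $\cT(\zeta)=\sum_{n\ge1}n^{n-1}e^{-n}\zeta^n/n!$, which solves $\zeta=\cT e^{1-\cT}$. Given $r$, define $\tau$ by $\tau r=(1-1/X)e^{1/X}\in[1-X^{-2},1)$, and put
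\[
\chi^\circ(\zeta)=\frac1{1-\cT(\tau\zeta)}=\sum_{n\ge0}\frac{n^ne^{-n}}{n!}(\tau\zeta)^n .
\]
Then $\chi^\circ(r)=X$, and $\chi^\circ$ solves the differential equation of Lemma~\ref{l:coef} with $F=0$. On the circle $|\zeta|=r$, both $\chi$ and $\chi^\circ$ are bounded by $X$, and $|F|\le\delta X^3$. Gronwall's inequality in $t$ gives
\begin{equation}\label{e:gron}
|\chi(\zeta)-\chi^\circ(\zeta)|\le\delta Xe^{5X^2|t|}.
\end{equation}
With $s=1/\chi^\circ(\zeta)$ we have $|s|\le2$ and $\tau\zeta=(1-s)e^s$. Hence $c|t|\le|1-\tau\zeta|\le C|s|^2$, that is,
\begin{equation}\label{e:circ}
|\chi^\circ(\zeta)|\le C|t|^{-1/2}.
\end{equation}

{\bf Decay away from the positive axis.} Let $0<\eta\le\frac14$, and put $M=C_3/\eta$, where $C_3\ge8$ is a large absolute constant. Suppose that $\delta e^{5\pi M^2}\le\eta/2$. We claim that
\begin{equation}\label{e:away}
|\chi(\zeta)|\le\eta X\qquad\text{if }X\ge M\text{ and }X^2|t|\ge M^2 .
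\end{equation}
Fix $t\ne0$ and put $y=\chi(\zeta)/X$. At the smallest radius allowed in \eqref{e:away} we have $M^2\le X^2|t|\le\pi M^2$. There \eqref{e:gron} and \eqref{e:circ} give $|y|\le C/M+\eta/2\le\eta$. For larger radii, with $d\sigma=X^2dr/r$,
\[
\frac{dy}{d\sigma}=y^3-y+\frac{y-y^2}X+\frac{yF(r)-F(\zeta)}{X^3}.
\]
When $|y|=\eta$, this gives $d|y|/d\sigma\le\eta^3-\eta+2/M+2\delta<0$. So $|y|$ cannot exceed $\eta$, and \eqref{e:away} is proved.

\bigskip
{\bf The upper bound.} The hypothesis implies
\begin{equation}\label{e:ladder}
n[\chi^j]_n\le j[\chi^{j+2}]_n .
\end{equation}
Let $I(r)=\int|\chi(re^{it})|^4\,dt/2\pi=\sum_n[\chi^2]_n^2r^{2n}$. Use \eqref{e:ladder}, Parseval's identity, and then \eqref{e:away} with $\eta=\frac14$. For $X\ge4C_3$ we get
\[
r\frac{dI}{dr}\le4\sum_n[\chi^2]_n[\chi^4]_nr^{2n}\le4\int|\chi|^6\frac{dt}{2\pi}\le\frac14X^2I+CX^4 .
\]
Hence $dI/dX\le I/(2X)+CX$. Since $I\le X^4$ at the starting point, it follows that $I\le CX^2$.

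From now on $n$ is large and $r=e^{-1/n}$, so that $n/2\le X^2\le n$ by \eqref{e:X}. Cauchy's formula gives
\begin{equation}\label{e:up45}
[\chi^4]_m\le eI\le Cn,\qquad[\chi^5]_m\le eXI\le Cn^{3/2}\qquad(m\le n).
\end{equation}
By \eqref{e:ladder},
\begin{equation}\label{e:up123}
[\chi^2]_n\le C,\qquad[\chi^3]_n\le Cn^{1/2},\qquad[\chi]_n\le Cn^{-1/2}.
\end{equation}

{\bf The lower bound.} We compare $[\chi^5]_n$ with $[(\chi^\circ)^5]_n$ by Cauchy's formula, now with a small $\eta$ and the corresponding $M$. By \eqref{e:gron}, the arc $X^2|t|<M^2$ contributes at most $C\delta M^2e^{5M^2}X^3\le C\eta X^3$ to the difference. By \eqref{e:away} and \eqref{e:circ}, the rest of the circle contributes at most $C\eta XI+CX^3/M^3$. Thus
\[
\big|[\chi^5]_n-[(\chi^\circ)^5]_n\big|\le C\eta\,n^{3/2}.
\]
By Stirling's formula, $[(\chi^\circ)^5]_n\ge c\,\tau^nn^{3/2}$. Also $\tau^n\ge(1-2/n)^n\ge c$. We now fix $\eta$ so small that $[\chi^5]_n\ge cn^{3/2}$ for large $n$.

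Finally, the differential equation gives
\[
\frac nj[\chi^j]_n\ge[\chi^{j+2}]_n-[\chi^{j+1}]_n-\delta\max_{m\le n}[\chi^{j+2}]_m .
\]
Decrease $\delta$ if necessary. The case $j=3$, with \eqref{e:up45}, yields $[\chi^3]_n\ge cn^{1/2}$ for large $n$. The case $j=1$, with \eqref{e:up123}, then yields $[\chi]_n\ge cn^{-1/2}$. \qed

\end{document}
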